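\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\SN}{U_{\sqrt{\text{NOT}}}}

\begin{document}

\title{Universal quantum computation at the speed limit with hot Nano-Electro-Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A buckled plate has been proposed as a qubit. Its gates need the vibrational ground state, and their duration is set by the weak mechanical nonlinearity. We remove both restrictions. We give explicit pulses of axial load, electric field and voltage that execute any quantum circuit on a chain of plates, and we bound their error under the full Schr\"{o}dinger dynamics. The plates may be thermally excited, provided the barrier exceeds the thermal energy by a logarithmic factor. If a plate can be stretched up to the frequency $\Omega$, the time is of order $\Omega^{-1}\ln\Omega$, which depends only logarithmically on the nonlinearity. We prove that this order is optimal for the $\sqrt{\text{NOT}}$ gate. The error due to white force noise vanishes as $\Omega$ grows. The results are asymptotic in $\Omega$ and assume one mode per plate.
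\end{abstract}

\maketitle

\textbf{Introduction.} A quantum computer needs a physical qubit and a universal set of gates~\cite{Nielsen}. Both have been developed for superconducting circuits~\cite{Nakamura}, trapped ions~\cite{Cirac}, photons~\cite{Knill} and quantum dots~\cite{Loss}. Mechanical resonators are a younger candidate, attractive because they are small and weakly damped.

Qubits in Nano-Electro-Mechanical Systems (NEMS) have been proposed using buckled nanobars~\cite{Savelev}, softened beams~\cite{Rips} and nanotubes coupled to quantum dots~\cite{Pistolesi}. Nonlinear motion has been observed at the zero-point scale~\cite{Moller}, and universal gates have been demonstrated on acoustic modes with the help of a superconducting qubit~\cite{Yang}. Schemes that rely on the mechanical nonlinearity alone meet two obstacles. The resonator must be cooled to its lowest levels, and the gates are slow.

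Ezawa \textit{et al.}~\cite{Ezawa} proposed gates for a buckled plate of mass $m$ in the potential $\lambda(x^{2}-a^{2})^{2}$. Their qubit is the lowest doublet. Their $\sqrt{\text{NOT}}$ gate is tuned numerically and lasts several $t_{\text{u}}=(m^{2}/\hbar\lambda)^{1/3}$. Their two-qubit gate, at the order to which it is evaluated, is a product of one-qubit gates, as we show below.

Each obstacle has also been studied for general oscillators. Thermal modes can carry qubits if suitable nonlinear gates are supplied~\cite{Lau,Marshall}. A weak nonlinearity can be amplified by squeezing~\cite{Yanagimoto,Arenz,Tiwari}, displacement~\cite{Yuan} or delocalization~\cite{Rosiek,Grochowski}, and this can outrun force noise~\cite{Tiwari,Grochowski}. Unbounded controls allow arbitrarily fast steering of certain Schr\"{o}dinger equations~\cite{Beauchard}. To our knowledge, none of these works determines how short a gate can be when the stiffness is bounded.

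In this paper, we determine the order of this minimal time and attain it with universal gates that need no ground-state cooling. The time $t_{\text{u}}\propto\lambda^{-1/3}$ is replaced by $\Omega^{-1}\ln(\Omega t_{\text{u}})$, where $\Omega$ is the highest frequency to which a plate can be tuned. We use the three controls of Ref.~\cite{Ezawa}, with the load allowed to stretch the plate as well as to compress it.

\textbf{Buckled plate NEMS.} We set $\hbar=m=\lambda=1$, so that $t_{\text{u}}$ is the unit of time. A chain of $N$ plates is described by
\begin{equation}
H(t)=\sum_{j}\Big(\frac{p_{j}^{2}}{2}+x_{j}^{4}+f_{j}x_{j}\Big)+\frac{1}{2}\sum_{j,k}K_{jk}x_{j}x_{k}. \label{Hamil}
\end{equation}
The electric field controls $f_{j}(t)$, the axial load controls $K_{jj}(t)$, and the voltage between neighbors controls $K_{j,j+1}(t)$. The quartic term is always present. A pulse is \textit{admissible} if
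\begin{equation}
\Vert K(t)\Vert\leq\Omega^{2},\qquad |f(t)|\leq\Omega^{2}. \label{Adm}
\end{equation}
An idle plate has $K_{jj}=-4a^{2}$, which gives the double well $(x^{2}-a^{2})^{2}$ up to a constant. Its barrier is $E_{\text{b}}=a^{4}$ and its well frequency is $\omega=2\sqrt{2}a$. We take $a\geq2$ and drop global phases throughout.

\textbf{Qubit.} We use the sign-parity encoding of Marshall \textit{et al.}~\cite{Marshall},
\begin{equation}
\sigma_{z}=\text{sgn}\,x,\qquad(\sigma_{x}\psi)(x)=\psi(-x).
\end{equation}
These operators anticommute, square to one, and commute with $r=|x|/a$. Hence the Hilbert space of a plate is the product of a qubit and a vibrational part, which consists of functions of $r$. The qubit is the side on which the plate lies, and it is read out by a position measurement. An ideal gate acts as $U\otimes I$ on this product.

Let $\Psi$ be a normalized state of the chain with finite moments. It may be entangled with a reference system, so mixed states are included. Two numbers characterize it. The first, $\mu$, is the maximum of $\Vert O\Psi\Vert$ over products $O$ of at most eight operators $x_{j}$ and $p_{j}$. The second, $P_{R}$, is the probability that some $r_{j}$ lies outside $[R^{-1/2},R^{1/2}]$. For every state, $P_{R}\to0$ as $R\to\infty$.

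For example, put each plate in the thermal state of the harmonic well at $x=\pm a$, with energy $\mathcal{E}=\omega(\bar{n}+1/2)$. Its position is Gaussian with variance $\mathcal{E}/8a^{2}$. Then $\mu$ is polynomially bounded in $a$ and $\mathcal{E}$, and the Gaussian tail beyond the distance $a/2$ gives
\begin{equation}
P_{4}\leq2Ne^{-E_{\text{b}}/\mathcal{E}}. \label{Tail}
\end{equation}

\textbf{Universal quantum gates.} We construct
\begin{gather}
\SN=\tfrac{1}{\sqrt{2}}\big(e^{i\pi/4}+e^{-i\pi/4}\sigma_{x}\big),\\
U_{Z}(\theta)=e^{-i\theta\sigma_{z}/2},\quad U_{ZZ}(\theta)=e^{-i\theta\sigma_{z}\otimes\sigma_{z}/2},
\end{gather}
with $|\theta|\leq\pi$, where $U_{ZZ}$ acts on neighbors. We denote the exact propagator of Eq.~(\ref{Hamil}) by $\mathcal{U}$ and the duration of the pulse by $T$.

\textit{Result I (gates):} Let $U$ be a circuit of $G$ such gates, and let $R\geq2$ and $0<\epsilon<1$. There is a number $C$, bounded by a polynomial in $N$, $G$, $a$, $R$, $\mu$ and $1/\epsilon$, with the following property. For every $\Omega\geq C$, an explicit admissible pulse satisfies
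\begin{equation}
T\leq C\,\frac{\ln\Omega}{\Omega},\quad\Vert\mathcal{U}\Psi-(U\otimes I)\Psi\Vert\leq\epsilon+2\sqrt{P_{R}}. \label{Main}
\end{equation}
The pulse depends on $\Psi$ only through an upper bound on $\mu$.

By Eq.~(\ref{Tail}), thermal plates compute with error $2\epsilon$ when $E_{\text{b}}\geq\mathcal{E}\ln(8N/\epsilon^{2})$. A reliable classical memory needs a condition of the same form.

\textit{Result II (speed limit):} Fix $N$ and $a$, and start each plate in the Gaussian ground state of its right well. For all sufficiently large $\Omega$, every admissible pulse with
\begin{equation}
T\leq\frac{\ln\Omega}{9\Omega} \label{Limit}
\end{equation}
misses the $\sqrt{\text{NOT}}$ gate on any given plate by more than $0.16$ in norm.

Thus, at fixed $a$ and any fixed error up to $0.16$, the minimal time of this gate is $\Theta(\Omega^{-1}\ln\Omega)$. In physical units it is of order $\Omega^{-1}\ln(m^{2}\Omega^{3}/\hbar\lambda)$, with the dimensionless $a$ held fixed.

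\textbf{Construction of $\sqrt{\text{NOT}}$ and NOT gates.} Let $n=(x^{2}+p^{2}-1)/2$, so that $\sigma_{x}=(-1)^{n}$. Since $n(n+2)$ is $0$ modulo $4$ for even $n$ and $3$ modulo $4$ for odd $n$,
\begin{equation}
\SN=e^{-i\pi n/2}\,e^{-i\pi(n^{2}+n)/2} \label{Revival}
\end{equation}
on the whole Hilbert space. This is the Kerr revival of Yurke and Stoler~\cite{Yurke}, also used as a gate for cat qubits~\cite{Mirrahimi}. The Kerr term can be assembled from the quadratures $x_{\vartheta}=x\cos\vartheta+p\sin\vartheta$ by~\cite{McGarry}
\begin{equation}
x_{\vartheta}^{4}+x_{\vartheta+\pi/3}^{4}+x_{\vartheta+2\pi/3}^{4}=\tfrac{9}{2}(n^{2}+n)+\tfrac{9}{4}. \label{Three}
\end{equation}
Our task is to produce it quickly with the load alone.

We squeeze by frequency jumps~\cite{Janszky}. An \textit{expansion step} holds the frequency $\Omega$ for a quarter period, and then the frequency $\Omega/s$ for a quarter period, where $1\leq s\leq2$. Without the quartic term, it maps $(x,p)$ to $-(sx,p/s)$. A \textit{contraction step} uses the opposite order and is the inverse map. Let $J=\lceil\log_{2}\Omega\rceil$. A \textit{cell} consists of $J$ expansion steps, $J$ contraction steps, and a hold at the frequency $\Omega$ for the time $\pi/3\Omega$.

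$\sqrt{\text{NOT}}$ \textit{gate:} Choose an even number $M$ with $21MJ\leq\Omega^{3}$, and apply

(i) $J$ contraction steps with $s_{0}=\Omega^{1/2J}$,

(ii) $3M$ identical cells with the factor $s$,

(iii) a hold at the frequency $\Omega$ for the time $\pi/2\Omega$,

(iv) $J$ expansion steps with $s_{0}$.

\noindent The total time is at most $40MJ/\Omega$.

We pass to the interaction picture of the quadratic part of $H$. The position becomes $w(t)x_{\vartheta(t)}$ with real functions $w$ and $\vartheta$, and the Hamiltonian becomes
\begin{equation}
H_{\text{I}}(t)=w(t)^{4}\,x_{\vartheta(t)}^{4}. \label{HI}
\end{equation}
Stage (i) makes each hold a rigid rotation of the original variables $(x,p)$. Successive cells therefore have the same $w$, while $\vartheta$ advances by $\pi/3$. By Eq.~(\ref{Three}), the integral of $H_{\text{I}}$ over a \textit{round} of three cells is exactly
\begin{equation}
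\Gamma=\gamma\big[\tfrac{9}{2}(n^{2}+n)+\tfrac{9}{4}\big],\qquad\gamma=\int_{\text{cell}}w^{4}dt. \label{Gamma}
\end{equation}
This identity includes the nonlinearity that acts during the squeezing. In Supplemental Material I we find
\begin{align}
\Omega^{3}\gamma=\frac{\pi}{3}+\frac{\pi}{8}\sum_{j=0}^{J-1}\big[&3(1+s^{5})s^{4j}+3(1+s)s^{-4j}\notag\\
&+2(1+s^{3})\big]. \label{gamma}
\end{align}
The sum grows exponentially with the length of the cell, which is the origin of the logarithm.

We fix $s$ by $\gamma=\pi/9M$. Then $e^{-iM\Gamma}$ is the second factor of Eq.~(\ref{Revival}), and the quadratic evolution supplies the first. We prove in Supplemental Material II that
\begin{equation}
\Vert(\mathcal{U}-\SN)\psi\Vert\leq\Big(\frac{11}{M}+\frac{1}{\Omega}\Big)\Vert(n+8)^{4}\psi\Vert. \label{SqrtBound}
\end{equation}
The number $M$ does not have to grow with $\Omega$. Replacing the hold (iii) by $3\pi/2\Omega$ gives the inverse gate with the same bounds.

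\textit{NOT gate:} Half a period at the frequency $\Omega$ gives $\sigma_{x}$. It takes the time $\pi/\Omega$ and also obeys the bound (\ref{SqrtBound}).

\textbf{Construction of phase-shift and Pauli-Z gates.} A force $f=\Omega\theta/2a$ applied for the time $1/\Omega$ gives, up to $O(1/\Omega)$, the kick
\begin{equation}
A(\theta)=e^{-i\theta r\Sigma/2},\qquad\Sigma=\sigma_{z}. \label{Kick}
\end{equation}
This is $U_{Z}(\theta)$ with its angle multiplied by $r$. For the thermal state, the resulting error is at most $|\theta|(\mathcal{E}/32E_{\text{b}})^{1/2}$.

We remove this error by the Fourier synthesis known from magnetic resonance in inhomogeneous fields~\cite{Pryor}. It applies here because the kicks and $\SN$ all commute with $r$. Define $B(\alpha)=\SN A(\alpha)\SN^{\dagger}$, and expand
\begin{equation}
F(r)=\min(R,1/r)=\sum_{l\geq0}c_{l}\cos\alpha_{l}r \label{Fourier}
\end{equation}
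on $[0,R]$, with $\alpha_{l}=\pi l/R$. The composite pulse is
\begin{equation}
W=\Big[\prod_{l=0}^{L}\prod_{\pm}B(\pm\alpha_{l})\,A\Big(\frac{\theta c_{l}}{2L}\Big)B(\mp\alpha_{l})\Big]^{L}. \label{Composite}
\end{equation}
We show in Supplemental Material III that
\begin{equation}
\Vert W-e^{-i\theta\Sigma/2}\Vert\leq2R^{8}/L\quad\text{for }1/R\leq r\leq R. \label{CompBound}
\end{equation}
The choices $\theta=\pi/4$ and $\theta=\pi$ give the $\pi/4$ phase-shift gate and the Pauli-Z gate.

\textbf{The Hadamard gate.} Direct multiplication gives $U_{\text{H}}=U_{Z}(\pi/2)\,\SN U_{Z}(\pi/2)$ up to a phase.

\textbf{Two-qubit phase-shift gate.} Two plates of area $S$ at the distance $X$ and the voltage $V$ have the energy $-\varepsilon_{0}SV^{2}/[2(X+x_{1}-x_{2})]$. Reference~\cite{Ezawa} keeps this energy to first order in the displacements and obtains
\begin{equation}
\text{diag}(1,e^{-i\phi},e^{i\phi},1)=\text{diag}(1,e^{i\phi})\otimes\text{diag}(1,e^{-i\phi}).
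\end{equation}
This gate creates no entanglement, so the second order is needed. It contains $K_{12}x_{1}x_{2}$ with $K_{12}=\varepsilon_{0}SV^{2}/X^{3}$. The terms in $x_{j}$ and $x_{j}^{2}$ are absorbed into $f_{j}$ and $K_{jj}$. The model (\ref{Hamil}) omits higher terms, which are smaller by a factor of order $a/X$.

A coupling $K_{12}=\Omega\theta/2a^{2}$ applied for the time $1/\Omega$ gives the kick (\ref{Kick}) with $r=r_{1}r_{2}$ and $\Sigma=\sigma_{z}\otimes\sigma_{z}$. NOT gates on the first plate before and after the kick reverse the sign of $\theta$. Equation~(\ref{Composite}), with $\SN$ on the first plate, then gives $U_{ZZ}(\theta)$.

\textit{CZ and CNOT gates:} We have $U_{\text{CZ}}=U_{Z}^{(1)}(\pi/2)U_{Z}^{(2)}(\pi/2)U_{ZZ}(-\pi/2)$ and $U_{\text{CNOT}}=U_{\text{H}}^{(2)}U_{\text{CZ}}U_{\text{H}}^{(2)}$. The set is therefore universal~\cite{Nielsen}. Supplemental Material IV adds up the errors along a circuit and completes the proof of Result I.

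\textbf{Speed limit.} The $\sqrt{\text{NOT}}$ gate turns one Gaussian packet into two, which no quadratic Hamiltonian can do. The quartic term matters only after the packet has grown by a power of $\Omega$, whereas Eq.~(\ref{Adm}) limits the growth rate to order $\Omega$. This is the mechanism of the Ehrenfest time~\cite{Hepp,Combescure}. Supplemental Material V turns it into a proof of Result II. The proof also covers forces up to $\Omega^{3-\eta}$ with $0<\eta\leq1$, for which the right side of Eq.~(\ref{Limit}) is multiplied by $\eta$. Amplification by such a displacement therefore cannot remove the logarithm.

\textbf{Discussions.} The gates have two further properties. First, white force noise of strength $D$ adds an error of at most $CD(\ln\Omega/\Omega)^{1/2}$ to Result I (Supplemental Material VI). It vanishes as $\Omega\to\infty$, whereas a superposition of the two wells held for the time $t_{\text{u}}$ dephases by the fixed factor $e^{-2Da^{2}}$.

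Second, the error in Eq.~(\ref{SqrtBound}) mostly affects the vibration. For states that vanish near the barrier top, a variant of the pulse has a qubit error $O(M^{-k}+\Omega^{-k})$ for any prescribed $k$ (Supplemental Material VII).

The parameter $\Omega t_{\text{u}}$ can be large. Consider a silicon nitride string of length $100\,\mu$m and cross section $(100\,\text{nm})^{2}$, with $m\approx1.6\times10^{-15}$~kg and $\lambda\approx8\times10^{9}$~J/m$^{4}$. It has $t_{\text{u}}\approx14$~ms, and a stress of 1~GPa gives $\Omega t_{\text{u}}\approx3\times10^{5}$. Our constants are nevertheless too large to certify a gain for this device, since Eq.~(\ref{SqrtBound}) asks for $M>10^{5}$ even at an error of $0.1$. What we have established is the optimal scaling.

We have also assumed exact pulses and no friction, and we have kept one flexural mode per plate, as in Ref.~\cite{Ezawa}. Strong squeezing makes timing errors and higher modes more important than they are for slow gates. They must be examined for any concrete design.

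\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\Large Supplemental Material}
\end{center}

\section{Amplification cell}

We solve the quadratic dynamics in the variables $y=\sqrt{\Omega}\,x$, $q=p/\sqrt{\Omega}$ and $\tau=\Omega t$. At the frequency $\Omega/s$,
\begin{equation}
y(\tau)=y\cos\frac{\tau}{s}+sq\sin\frac{\tau}{s},\qquad q(\tau)=q\cos\frac{\tau}{s}-\frac{y}{s}\sin\frac{\tau}{s}.
\end{equation}
A quarter period maps $(y,q)$ to $(sq,-y/s)$. Composing this with the case $s=1$ gives $-(sy,q/s)$ for an expansion step and $-(y/s,sq)$ for a contraction step. Each step lasts $\pi(1+s)/2\Omega$.

Since $s_{0}^{J}=\sqrt{\Omega}$, stage (i) ends with $(y,q)=(-1)^{J}(x,p)$, where $x$ and $p$ are the operators at $t=0$. The $2J$ steps of a cell compose to the identity, and its hold rotates $(y,q)$ by $\pi/3$. Cell number $c=0,1,\dots$ therefore starts from
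\begin{equation}
(y_{0},q_{0})=(-1)^{J}(x_{c\pi/3},\,x_{c\pi/3+\pi/2}).
\end{equation}
Inside the cell we have $y=\alpha y_{0}+\beta q_{0}$, with functions $\alpha$ and $\beta$ that do not depend on $c$. Thus $w^{2}=(\alpha^{2}+\beta^{2})/\Omega$, and $\vartheta$ advances by $\pi/3$ from cell to cell.

Stage (iv) undoes the scaling of stage (i). The whole quadratic evolution is a rotation by $M\pi+\pi/2$, which is $e^{-i\pi n/2}$ because $M$ is even. With the longer hold it is $e^{-i\pi n/2}\sigma_{x}$, and $\sigma_{x}\SN=\SN^{\dagger}$.

We next compute $\gamma$. In the expansion step $j=0,\dots,J-1$, the two quarter periods give, up to a sign,
\begin{equation}
(\alpha,\beta)=(s^{j}\cos\varphi,\;s^{-j}\sin\varphi),\quad d\tau=d\varphi;\qquad(\alpha,\beta)=(-s^{j+1}\sin\varphi,\;s^{-j}\cos\varphi),\quad d\tau=s\,d\varphi,
\end{equation}
with $0\leq\varphi\leq\pi/2$. After the last expansion step, $d\alpha/d\tau=\beta=0$. The contraction steps mirror the expansion steps about this instant, so they repeat the values of $\alpha^{2}+\beta^{2}$ in reverse order. During the hold, $\alpha^{2}+\beta^{2}=1$. We insert these values into $\Omega^{3}\gamma=\int(\alpha^{2}+\beta^{2})^{2}d\tau$ and use
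\begin{equation}
\int_{0}^{\pi/2}(u\cos^{2}\varphi+v\sin^{2}\varphi)^{2}d\varphi=\frac{\pi}{16}(3u^{2}+3v^{2}+2uv).
\end{equation}
The result is Eq.~(\ref{gamma}).

At $s=1$ we have $\gamma=(\pi/3+2\pi J)/\Omega^{3}\leq\pi/9M$, because $\Omega^{3}\geq21MJ$. At $s=2$ we have $\gamma\geq(99\pi/8)16^{J-1}/\Omega^{3}>2$. By continuity, $\gamma=\pi/9M$ has a solution $s\in[1,2]$.

Finally, we bound the remaining stages. Since $\log_{2}\Omega\leq J\leq2\log_{2}\Omega$, we have $2^{1/4}\leq s_{0}\leq\sqrt{2}$. In the contraction step $j$ of stage (i), the position is $ux+vp$, where $(u,v)$ lies on or inside the ellipse with semiaxes $s_{0}^{-j}$ and $s_{0}^{j+1}/\Omega\leq s_{0}^{-j}$. Hence $w\leq s_{0}^{-j}$. In the expansion step $j$ of stage (iv), $w\leq s_{0}^{j+1}/\sqrt{\Omega}=s_{0}^{-(J-1-j)}$. In stage (iii), $w=\Omega^{-1/2}$. Using $\sum_{j}s_{0}^{-4j}\leq2$, we obtain
\begin{equation}
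\int_{\text{(i),(iii),(iv)}}w^{4}dt\leq\frac{2\pi(1+\sqrt{2})}{\Omega}+\frac{3\pi}{2\Omega^{3}}\leq\frac{17}{\Omega}. \label{Ends}
\end{equation}
The total duration obeys $\Omega T\leq3M(3\pi J+\pi/3)+\pi(1+\sqrt{2})J+3\pi/2\leq40MJ$.

\section{Error of the $\sqrt{\text{NOT}}$ gate}

We use two standard estimates. For propagators $\mathcal{U}$ and $\mathcal{U}'$ generated by $H$ and $H'$, the Duhamel formula gives
\begin{equation}
\Vert(\mathcal{U}-\mathcal{U}')\phi\Vert\leq\int\Vert(H-H')\,\mathcal{U}'(t)\phi\Vert\,dt. \label{Duhamel}
\end{equation}
The error of a product of unitaries is at most the sum of the errors of its factors, each evaluated on the ideal state reached before that factor. In both estimates, unbounded operators act only on ideal states, whose moments are finite. The exact propagator enters only through its unitarity.

A product of $d$ quadratures is $2^{-d/2}$ times a sum of $2^{d}$ products of ladder operators with phase factors. Each of these shifts $n$ by a fixed amount, with a matrix element of modulus at most $(n+d)^{d/2}$. Therefore
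\begin{equation}
\Vert x_{\vartheta_{1}}\cdots x_{\vartheta_{d}}\phi\Vert\leq2^{d/2}\Vert(n+d)^{d/2}\phi\Vert. \label{Ladder}
\end{equation}
For $d=4$, the terms that change $n$ carry the phases $e^{\pm2i\vartheta}$ and $e^{\pm4i\vartheta}$. They cancel in the sum over three angles, and the remaining terms give Eq.~(\ref{Three}).

Let $\nu=\Vert(n+8)^{4}\psi\Vert$. The ideal states $\phi=e^{-ij\Gamma}\psi$ all have the same $\nu$. The propagator of one round, of duration $t$, obeys
\begin{equation}
\mathcal{U}_{\text{I}}(t,0)\phi=(1-i\Gamma)\phi-\int_{0}^{t}dt_{1}\int_{t_{1}}^{t}dt_{2}\;\mathcal{U}_{\text{I}}(t,t_{2})H_{\text{I}}(t_{2})H_{\text{I}}(t_{1})\phi. \label{Dyson}
\end{equation}
By Eq.~(\ref{Ladder}), the last term has norm at most $\frac{1}{2}(3\gamma)^{2}\cdot16\nu=72\gamma^{2}\nu$. Since $\Gamma\leq\frac{9}{2}\gamma(n+1)^{2}$, we also have
\begin{equation}
\Vert(e^{-i\Gamma}-1+i\Gamma)\phi\Vert\leq\tfrac{1}{2}\Vert\Gamma^{2}\phi\Vert\leq\tfrac{81}{8}\gamma^{2}\nu.
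\end{equation}
With $\gamma=\pi/9M$, the $M$ rounds together contribute at most $83M\gamma^{2}\nu\leq11\nu/M$.

We compare the other stages with the identity. By Eqs.~(\ref{Ends}), (\ref{Duhamel}) and (\ref{Ladder}), they contribute at most $(68/\Omega)\Vert(n+4)^{2}\psi\Vert$. This is at most $\nu/\Omega$, because $(n+8)^{2}\geq16(n+4)$. Equation~(\ref{SqrtBound}) follows.

For the NOT gate, the quadratic evolution is $\sigma_{x}$, and $w\leq1$ during the time $\pi/\Omega$. The same argument bounds its error by $\nu/\Omega$.

\section{Composite pulse}

The derivative $F'$ vanishes for $r<1/R$, jumps to $-R^{2}$, and then rises to $-R^{-2}$ at $r=R$. The sum of its total variation and $|F'(R)|$ is $2R^{2}$. Two integrations by parts in $c_{l}=(2/R)\int_{0}^{R}F\cos\alpha_{l}r\,dr$ give $|c_{l}|\leq4R^{3}/\pi^{2}l^{2}$ for $l\geq1$. Also $0\leq c_{0}\leq R$. For $R\geq2$, the partial sum $F_{L}$ over $l\leq L$ therefore satisfies
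\begin{equation}
\sum_{l}|c_{l}|\leq R^{3},\qquad|F-F_{L}|\leq\frac{4R^{3}}{\pi^{2}L}.
\end{equation}

We may treat $r$ as a number. The operator $\Sigma'=\SN\Sigma\SN^{\dagger}$ anticommutes with $\Sigma$. With $\Sigma''=-i\Sigma'\Sigma$, it follows that
\begin{equation}
B(\alpha)A(\theta)B(-\alpha)=\exp\Big[-\frac{i\theta r}{2}(\Sigma\cos\alpha r+\Sigma''\sin\alpha r)\Big].
\end{equation}
The sine terms cancel between $\pm\alpha_{l}$, so the exponents inside the bracket of Eq.~(\ref{Composite}) add up to $-i\theta rF_{L}\Sigma/2L$. For $r\leq R$, their norms add up to at most $\Lambda=\pi R^{4}/2L$.

For Hermitian matrices $h_{j}$, the product formula gives $\Vert\prod_{j}e^{-ih_{j}}-e^{-i\sum_{j}h_{j}}\Vert\leq\frac{1}{2}\sum_{j<k}\Vert[h_{j},h_{k}]\Vert\leq\frac{1}{2}(\sum_{j}\Vert h_{j}\Vert)^{2}$. Since $rF(r)=1$ on $[1/R,R]$, we obtain
\begin{equation}
\Vert W-e^{-i\theta\Sigma/2}\Vert\leq\frac{L\Lambda^{2}}{2}+\frac{\pi R}{2}\cdot\frac{4R^{3}}{\pi^{2}L}=\frac{\pi^{2}R^{8}}{8L}+\frac{2R^{4}}{\pi L}\leq\frac{2R^{8}}{L}.
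\end{equation}

\section{Error of a circuit}

\textit{Ideal sequence:} Take $L=\lceil6GR^{8}/\epsilon\rceil$ and replace each $U_{Z}$ and $U_{ZZ}$ by Eq.~(\ref{Composite}). We obtain a product $\mathcal{W}$ of $Q\leq52GL^{2}$ elementary operations. Each is $\SN^{\pm1}$, $\sigma_{x}$, or a kick $e^{-ihx_{j}}$ or $e^{-ihx_{j}x_{k}}$ with $|h|\leq L$. They all commute with every $r_{j}$.

If all $r_{j}$ lie in $[R^{-1/2},R^{1/2}]$, Eq.~(\ref{CompBound}) applies to every gate. The rest of $\Psi$ has norm $\sqrt{P_{R}}$. Hence
\begin{equation}
\Vert\mathcal{W}\Psi-(U\otimes I)\Psi\Vert\leq\epsilon/3+2\sqrt{P_{R}}. \label{Ideal}
\end{equation}

\textit{Growth of the moments:} Let $O$ be a product of at most eight operators $x_{j}$ and $p_{j}$, of which $d$ are momenta. We claim that every intermediate ideal state $\Phi$ satisfies
\begin{equation}
\Vert O\Phi\Vert\leq(1+\Theta)^{d}\mu, \label{Moments}
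\end{equation}
where $\Theta$ is the sum of $|h|$ over the kicks applied so far.

The product $O$ either commutes or anticommutes with the parity of a given plate. Moving $O$ through $\SN^{\pm1}$ or $\sigma_{x}$ thus leaves a unitary on its left, and $\Vert O\Phi\Vert$ is unchanged. Moving $O$ through a kick replaces each affected momentum $p_{j}$ by $p_{j}-h$ or $p_{j}-hx_{k}$. This does not raise the degree, and each new term has fewer momenta. By induction, the new norm is at most
\begin{equation}
\sum_{i=0}^{d}\binom{d}{i}|h|^{i}(1+\Theta)^{d-i}\mu=(1+\Theta+|h|)^{d}\mu,
\end{equation}
which proves the claim. The same argument covers partly completed kicks.

All these moments are therefore at most $\mu'=(1+QL)^{8}\mu$. Writing $n+8=(x^{2}+p^{2}+15)/2$, we find $\nu\leq9^{4}\mu'$. The idle Hamiltonian $H_{0}=p^{2}/2+(x^{2}-a^{2})^{2}$ of one plate obeys $\Vert H_{0}\Phi\Vert\leq(a^{2}+2)^{2}\mu'$.

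\textit{Physical sequence:} During a kick, the idle Hamiltonians of all plates act in addition to the kick term. During a $\sqrt{\text{NOT}}$ or NOT gate, the other plates idle and are uncoupled. By Eq.~(\ref{Duhamel}), idling costs at most $N(a^{2}+2)^{2}\mu'$ per unit time. Together with Eq.~(\ref{SqrtBound}), this gives
\begin{equation}
\Vert(\mathcal{U}-\mathcal{W})\Psi\Vert\leq9^{4}Q\mu'\Big(\frac{11}{M}+\frac{1}{\Omega}\Big)+N(a^{2}+2)^{2}\mu'T,\qquad T\leq\frac{40QMJ}{\Omega}. \label{Physical}
\end{equation}

Let $M$ be the smallest even number above $33\cdot9^{4}Q\mu'/\epsilon$. The term in $1/M$ is then at most $\epsilon/3$. The numbers $L$, $Q$, $\mu'$ and $M$ are polynomially bounded and independent of $\Omega$. Since $J\leq2\sqrt{\Omega}$, the other terms add up to at most $\epsilon/3$ once $\Omega$ exceeds a polynomial bound.

A polynomial bound also ensures $\Omega^{3}\geq21MJ$ and $4a^{2}+L\Omega\leq\Omega^{2}$. The latter inequality makes the pulse admissible. Equations~(\ref{Ideal}) and (\ref{Physical}), with $J\leq3\ln\Omega$, prove Result I.

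\section{Speed limit}

Assume $\Vert K\Vert\leq\Omega^{2}$, $|f|\leq\Omega^{3-\eta}$ and $T\leq\eta\ln\Omega/9\Omega$, with $0<\eta\leq1$. Result II is the case $\eta=1$. Below, $c$ denotes constants that depend only on $N$ and $a$.

Let $\bar{x}(t)$ be the classical trajectory that starts at rest from $(a,\dots,a)$. As long as $|\bar{x}|\leq\Omega/2$, its equation of motion gives $|\ddot{\bar{x}}|\leq4\Omega^{2}|\bar{x}|+\Omega^{3-\eta}$. By comparison with the corresponding linear equation,
\begin{equation}
|\bar{x}(t)|\leq\big(\sqrt{N}a+\tfrac{1}{4}\Omega^{1-\eta}\big)\cosh2\Omega t\leq c\,\Omega^{1-\eta}e^{2\Omega t}\leq c\,\Omega^{1-7\eta/9}.
\end{equation}
For large $\Omega$ this stays below $\Omega/2$, so the estimate holds up to the time $T$.

Let $H_{2}(t)$ be the expansion of $H(t)$ to second order in $\xi=x-\bar{x}(t)$, and let $\Phi(t)$ be the Gaussian state that it evolves from $\Psi$. The stiffness matrix of $H_{2}$ is $K+12\,\text{diag}(\bar{x}_{j}^{2})$, whose norm is at most $4\Omega^{2}$. Under $H_{2}$, the Heisenberg operator $\xi(t)$ is linear in $\xi(0)$ and $p(0)$. The two coefficient matrices have norms at most $\cosh2\Omega t$ and $(2\Omega)^{-1}\sinh2\Omega t$. Hence $\Vert\xi_{j}^{d}\Phi(t)\Vert\leq c\,e^{2d\Omega t}$ for $d=3,4$.

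Since $H-H_{2}=\sum_{j}(4\bar{x}_{j}\xi_{j}^{3}+\xi_{j}^{4})$, Eq.~(\ref{Duhamel}) gives
\begin{equation}
\Vert\mathcal{U}\Psi-\Phi(T)\Vert\leq c\int_{0}^{T}\Omega^{1-\eta}e^{8\Omega t}dt\leq c\,\Omega^{-\eta}e^{8\Omega T}\leq c\,\Omega^{-\eta/9}. \label{Gauss}
\end{equation}

Now consider the position of the chosen plate and the three intervals of length $a$ centered at $-a$, $0$ and $a$. In the state $\Phi(T)$ this position is Gaussian. The middle interval is at least as close to the mean as one of the outer intervals, and so it is at least as probable. That outer interval therefore has probability at most $1/3$.

In the target state, the position density is $(\psi_{+}^{2}+\psi_{-}^{2})/2$, where $\psi_{\pm}$ are the real Gaussians at $\pm a$. There is no cross term, because their relative phase is $\pi/2$. The tail estimate (\ref{Tail}), for one plate with $\mathcal{E}=\omega/2$, shows that each outer interval has probability at least $\frac{1}{2}-e^{-a^{3}/\sqrt{2}}>0.496$.

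The norm distance between two states is at least the difference of the probabilities that they assign to any event. By Eq.~(\ref{Gauss}), the error exceeds $0.496-\frac{1}{3}-c\,\Omega^{-\eta/9}$, which is above $0.16$ for large $\Omega$. This proves Result II. The other plates may end in any state, since only one position distribution was used.

\section{Force noise}

We add $-\frac{D}{2}\sum_{j}[x_{j},[x_{j},\rho]]$ to the equation of motion of the density matrix. The resulting propagator $\mathcal{G}$ is an average of unitary evolutions over white random forces, so it does not increase the trace norm.

In the interaction picture of Eq.~(\ref{HI}), the generator is $\mathcal{H}+\mathcal{D}$, with $\mathcal{H}\rho=-iw^{4}[x_{\vartheta}^{4},\rho]$ and $\mathcal{D}\rho=-\frac{D}{2}w^{2}[x_{\vartheta},[x_{\vartheta},\rho]]$. For one round, Eq.~(\ref{Dyson}) is replaced by
\begin{equation}
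\mathcal{G}(t,0)\rho=\rho-i[\Gamma,\rho]+\int_{0}^{t}dt_{1}\,\mathcal{G}(t,t_{1})\mathcal{D}(t_{1})\rho+\int_{0}^{t}dt_{1}\int_{t_{1}}^{t}dt_{2}\,\mathcal{G}(t,t_{2})\big[\mathcal{H}(t_{2})+\mathcal{D}(t_{2})\big]\mathcal{H}(t_{1})\rho.
\end{equation}
For $\rho=|\phi\rangle\langle\phi|$, the commutators produce operators $|O_{1}\phi\rangle\langle O_{2}\phi|$, where $O_{1}$ and $O_{2}$ are products of at most eight quadratures. By Eq.~(\ref{Ladder}), their trace norms are at most $c\nu^{2}$ with a numerical constant $c$.

The error of a round is thus at most $c\nu^{2}(\gamma^{2}+D\int w^{2}dt)$. The other stages cost at most $c\nu^{2}\int(w^{4}+Dw^{2})dt$. Over a whole gate of duration $T$, the Cauchy--Schwarz inequality gives
\begin{equation}
\int w^{2}dt\leq\Big(T\int w^{4}dt\Big)^{1/2}\leq\Big[T\Big(\frac{\pi}{3}+\frac{17}{\Omega}\Big)\Big]^{1/2}.
\end{equation}
Hence the error of the gate is at most $c\nu^{2}(1/M+1/\Omega+D\sqrt{T})$.

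For kicks, NOT gates and idle plates, the noise adds at most $cND\mu'^{2}$ per unit time. We sum the errors as in Sec.~IV. Result I then holds in trace distance, with a larger polynomial $C$ and the additional error $CD(\ln\Omega/\Omega)^{1/2}$.

\section{Protection of the qubit}

Fix $k\geq1$ and put $\ell=2k+1$. Replace the hold of each cell by $\pi/\ell\Omega$, and use $\ell M$ cells with $\gamma=\pi/3\ell M$. As in Sec.~I, a suitable $s$ exists when $\Omega^{3}\geq3M(1+2\ell J)$.

Let $\psi=|\zeta\rangle\otimes\chi$, where $|\zeta\rangle$ is a qubit state and $\chi$ is smooth, rapidly decreasing, and zero near $r=0$. We show that
\begin{equation}
\big\Vert\mathcal{U}\psi-(\SN|\zeta\rangle)\otimes\chi'\big\Vert\leq c\,(M^{-k}+\Omega^{-k}), \label{Protect}
\end{equation}
where $\chi'$ does not depend on $\zeta$, and $c$ depends only on $k$ and $\chi$.

An even polynomial in $x$ and $p$ commutes with $\sigma_{x}$. Being a differential operator, it also commutes with $\sigma_{z}$ on functions that vanish near $x=0$. It therefore acts only on $\chi$. So it suffices to approximate $\mathcal{U}\psi$ by $\SN\mathcal{P}\psi$, with an even polynomial $\mathcal{P}$ independent of $\psi$.

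For stages (i), (iii) and (iv), the truncated Dyson series are even polynomials, with remainders $O(\Omega^{-k})$ by Eq.~(\ref{Ends}). For stage (ii), let $\mathcal{R}=e^{-i\pi n/\ell}$, and let $\mathcal{F}=\mathcal{R}\,\mathcal{U}_{\text{c}}$, where $\mathcal{U}_{\text{c}}$ is the interaction-picture propagator of the first cell. Since $\mathcal{R}^{\ell M}=I$, the propagator of the stage is $\mathcal{F}^{\ell M}$.

We bring $\mathcal{F}$ to the quantum Birkhoff normal form~\cite{Graffi}. Say that an even polynomial has \textit{order} $j$ if its degree is at most $4j$ and its coefficients are $O(\gamma^{j})$. The $j$th Dyson term of $\mathcal{U}_{\text{c}}$ has order $j$, uniformly in $\Omega$.

Suppose that $\mathcal{F}$ has been conjugated, as a formal series, to $\mathcal{R}\exp[-i\Phi(n)-iE-\cdots]$. Here $\Phi$ is a real polynomial, and $E$ is Hermitian of order $j\leq k$. A further conjugation by $e^{iY}$, with $Y$ Hermitian of order $j$, replaces $E$ by $E+Y-\mathcal{R}^{\dagger}Y\mathcal{R}$. The part of $Y$ that changes $n$ by $d$ enters with the factor $1-e^{i\pi d/\ell}$, which is nonzero for $0<|d|\leq4k<2\ell$. We can thus choose $Y$ so that only a real polynomial in $n$ remains.

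After $k$ steps we have an even polynomial $\mathcal{S}=I+O(\gamma)$ and a real polynomial $\Phi(n)=\gamma[\frac{3}{2}(n^{2}+n)+\frac{3}{4}]+O(\gamma^{2})$, such that $\mathcal{F}\mathcal{S}$ and $\mathcal{S}\mathcal{R}e^{-i\Phi}$ agree through order $k$. By the Dyson remainder and Eq.~(\ref{Ladder}), their difference on a state $\phi$ has norm at most $c\gamma^{k+1}\Vert(n+1)^{b}\phi\Vert$, where $b$ depends only on $k$. The operator $\mathcal{R}e^{-i\Phi}$ preserves this weighted norm. Summing over the $\ell M$ cells gives
\begin{equation}
\mathcal{F}^{\ell M}\mathcal{S}\phi=\mathcal{S}\,e^{-i\ell M\Phi(n)}\phi+O(M^{-k}).
\end{equation}

The inverse series of $\mathcal{S}$, truncated at order $k$, is again an even polynomial. Up to a constant, $\ell M\Phi$ equals $\pi(n^{2}+n)/2$ plus a polynomial in $n$ with coefficients $O(1/M)$. We expand the exponential of the latter up to an error $O(M^{-k})$.

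Within the stated error, $\mathcal{U}\psi$ is now obtained from $\psi$ by a product of even polynomials and the two factors of Eq.~(\ref{Revival}). We write $e^{-i\pi(n^{2}+n)/2}=e^{i\pi n/2}\SN$. Conjugation by $e^{-i\pi n/2}$ preserves even polynomials, and $\SN$ commutes with them. The product therefore has the form $\SN\mathcal{P}$, which proves Eq.~(\ref{Protect}).

\end{document}
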